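\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\av}[1]{\langle#1\rangle_z}

\title{The Sharp Threshold for the Almost Sure Construction of\\
Global Weak Solutions to the 3D Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how rough a randomized datum may be for Leray's construction of
global weak solutions on $\R^3$ or $\T^3$ to succeed. Let $w\ge1$ be any
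nondecreasing weight. The solutions with frequency-truncated randomized data are
almost surely precompact for every $f$ with
$\int w(|\xi|)\jb{\xi}^{-2}|\widehat f|^2<\infty$ if and only if
$w(r)\gtrsim\log r$. In that case their limits are global weak solutions with
finite energy at positive times. This extends the known range $H^{-\alpha}$,
$\alpha<1$, and shows that the endpoint $\alpha=1$ fails. On the torus, the
solutions in our counterexample are globally smooth, and almost surely their
lowest Fourier shell tends to infinity at every positive time.
\end{abstract}

\section{Introduction}

We study the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu=\Delta u-\PP\nabla\cdot(u\otimes u),\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
on $\M=\R^3$ or $\M=\T^3=(\R/2\pi\Z)^3$, where $\PP$ is the Leray projection. All
data are real and divergence-free, and have mean zero in the periodic case.

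For $u_0\in L^2$, Leray \cite{Ler} and Hopf \cite{Hop} constructed global weak
solutions satisfying the energy inequality, which we call Leray--Hopf solutions.
Using the randomization of Burq and Tzvetkov \cite{BT}, Nahmod, Pavlovi\'c and
Staffilani \cite{NPS} obtained global weak solutions almost surely for data in
$H^{-\alpha}(\T^3)$ with $0<\alpha<\frac14$; see \cite{CWYY} for the whole space.
J.~Wang and K.~Wang \cite{WW} reached $\alpha\le\frac12$ on both domains. Local
solutions for $\alpha<1$ were found by Deng and Cui \cite{DC}. Global weak
solutions for $\alpha<1$ are due to Du and Zhang \cite{DZ} on the torus and to Lin
and Y.-G.~Wang \cite{LW} in the whole space. These results leave out $\alpha=1$.

In another direction, Cheskidov and Hou \cite{CH} have recently constructed global
solutions for deterministic periodic data of infinite energy, and have
characterized the periodic data that admit some weak solution. Our question is
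different. In a probabilistic Cauchy theory one requires the solution to be a limit
of the solutions with frequency-truncated data (see \cite{OT}). We find the exact
regularity at which this is possible.

We first fix the notation. Write $f(x)=\int\widehat f(\xi)e^{\ii x\cdot\xi}d\xi$,
where $d\xi$ is counting measure on $\Z^3$ in the periodic case, and
$\jb\xi=(1+|\xi|^2)^{1/2}$. For a nondecreasing $w:[0,\infty)\to[1,\infty)$, let
$\mathcal H_w$ be the space of data with
\[
\norm{f}_{\mathcal H_w}^2=\int w(|\xi|)\jb{\xi}^{-2}|\widehat f(\xi)|^2d\xi<\infty .
\]
Let $\varphi\in C_c^\infty((-1,1)^3)$ be even and nonnegative with
$\sum_{k\in\Z^3}\varphi(\xi-k)=1$. Then $\varphi=1$ near the origin. Let
$(h_k)_{k\in\Z^3}$ be real standard Gaussian variables, independent except that
$h_{-k}=h_k$. The randomization of $f$ is
\[
f^\omega=\sum_{k\in\Z^3}h_k(\omega)\,\varphi(D-k)f .
\]
On $\R^3$ this is the Wiener randomization, and on $\T^3$ it multiplies
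$\widehat f(k)$ by $h_k$. Fix a smooth radial $\rho$ with $\rho=1$ for
$|\xi|\le\frac54$ and $\rho=0$ for $|\xi|\ge\frac74$, and put $P_{\le N}=\rho(D/N)$.
For $N=1,2,4,\dots$,
\[
u_N\ \text{denotes any Leray--Hopf solution of \eqref{NS} with }u_0=P_{\le N}f^\omega .
\]
A \emph{weak solution} on $[0,T)$ is a divergence-free $u\in L^2((0,T)\times\M)$
such that
\begin{equation}\label{weak}
\langle u_0,\phi(0)\rangle+\int_0^T\!\!\int_\M
u\cdot(\partial_t\phi+\Delta\phi)+u\otimes u:\nabla\phi\;dx\,dt=0
\end{equation}
for all divergence-free $\phi\in C_c^\infty([0,T)\times\M)$. It is \emph{global} if
this holds for every $T$.

Our main result is the following dichotomy.

\begin{Theorem}\label{main}
Let $\M=\R^3$ or $\T^3$, and let $w:[0,\infty)\to[1,\infty)$ be nondecreasing.

{\rm(i)} Suppose that $\liminf_{r\to\infty}w(r)/\log r>0$, and let
$f\in\mathcal H_w$. Almost surely there is $\delta>0$ such that the $u_N$ are
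smooth on $[0,\delta]$ and converge in $L^2((0,\delta)\times\M)$. The sequence
$(u_N)$ is precompact in $L^2_{\rm loc}([0,\infty)\times\M)$. Each limit point $u$
is a global weak solution with datum $f^\omega$, is smooth on $(0,\delta)$, and
satisfies
\[
u\in L^\infty([\delta_0,\infty);L^2)\cap L^2([\delta_0,\infty);\dot H^1)
\qquad\text{for every }\delta_0>0 .
\]

{\rm(ii)} Suppose that $\liminf_{r\to\infty}w(r)/\log r=0$. Then there is
$f\in\mathcal H_w$ such that, almost surely,
\[
\lim_{N\to\infty}\norm{u_N}_{L^2((0,T)\times\mathcal B)}=\infty\qquad\text{for every }T>0,
\]
where $\mathcal B$ is the unit ball of $\R^3$, or all of $\T^3$. On $\T^3$ the
$u_N$ are smooth for all time, and almost surely
\[
\lim_{N\to\infty}\sum_{|\xi|=1}|\widehat{u_N}(t,\xi)|^2=\infty\qquad\text{for every }t>0 .
\]
\end{Theorem}

Part (i) covers $\dot H^{-\alpha}$ and $H^{-\alpha}$ for all $0\le\alpha<1$. Part
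(ii) with $w=1$ is the endpoint $H^{-1}$. Part (ii) says that Leray's
approximations diverge; it does not exclude weak solutions obtained by other means,
as in \cite{CH}. On $\R^3$ we make no claim about $u_N(t)$ at a fixed $t>0$.

The theorem of \cite{WW} also places $u-e^{t\Delta}f^\omega$ in the energy space up
to $t=0$. The next statement shows that this extra property cannot be kept beyond
$\alpha=\frac12$. It also settles the case of periodic data rougher than $H^{-1}$.

\begin{Proposition}\label{further}
Let $\M=\T^3$.

{\rm(a)} For each $\alpha>\frac12$ there is $f\in H^{-\alpha}$ such that, almost
surely, no weak solution with datum $f^\omega$ satisfies
$u-e^{t\Delta}f^\omega\in L^\infty(0,T;L^2)$ for any $T>0$.

{\rm(b)} If the distribution $f$ is not in $H^{-1}$, then almost surely there is no
weak solution with datum $f^\omega$ on any interval $[0,T)$.
\end{Proposition}

Part (i) of Theorem \ref{main} combines a logarithmic bound for random series, of
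Paley--Zygmund type \cite{Kah}, with a spatially localized form of the
Koch--Tataru estimate \cite{KT}.

Most of the work is in part (ii). A modulated shear wave of frequency $N$ and
amplitude $aN$ is quickly dissipated, but its averaged stress leaves behind a flow
of frequency $N'\ll N$ and amplitude about $a^2N'$. This interaction is that of
Bourgain and Pavlovi\'c \cite{BP}. The idea of iterating it to obtain growth by
repeated squaring is due to Palasek \cite{Pal}; see also \cite{CP,CDP}. Norm
inflation for Gaussian data, by another mechanism and for other parabolic
equations, was proved by Chevyrev \cite{Che}.

Three further ingredients are needed here. First, we use an explicitly solvable
cascade with $m$ steps, which tolerates random coefficients. Second, its amplitudes
are lacunary sums of about $2^m$ modes. They have squared $L^2$ norm $O(2^{-m})$,
but for every choice of signs they are large somewhere, and $m$ squarings
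compensate for the small measure of that set. Third, we justify the cascade with
frequency ratios small enough that the top frequency satisfies
$\log N\lesssim2^m$. This last bound gives the exact threshold. It relies on
analyticity in the slow variables, in the spirit of \cite{CGP}.

Section 2 contains the probabilistic estimate, and Section 3 proves Theorem
\ref{main}(i). Section 4 describes solutions with oscillating data, and Section 5
proves Theorem \ref{main}(ii). Proposition \ref{further} is proved in Section 6. We
use the following classical facts. A datum in $H^\infty=\bigcap_sH^s$ has a smooth
solution, which continues as long as $\int\norm{u}_{L^\infty}^2dt$ is finite. Every
Leray--Hopf solution agrees with it while it exists. For two-dimensional data it is
global.

\section{Average Effects}

Let $Q_j=j+[0,1)^3$, $j\in\Z^3$. On the torus we use the single cube $Q_0=\T^3$.
Set
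\[
\norm{v}_Z^2=\sum_j\norm{v}_{L^\infty(Q_j)}^2 .
\]
Then $H^2\subset Z\subset L^2\cap L^\infty$, and convolution with a kernel $\kappa$
has norm at most $C\norm{\kappa}_{L^1}$ on $Z$.

\begin{Proposition}\label{prob}
The heat flow $g(t)=e^{t\Delta}f^\omega$ satisfies
\[
\mathbb E\int_0^1\norm{g(t)}_Z^2\,dt\le C\int\log(2+|\xi|)\jb\xi^{-2}|\widehat f(\xi)|^2d\xi .
\]
\end{Proposition}

\begin{proof}
Fix $0<t\le1$ and let $p=4+\log(1/t)$, so that $t^{-1/p}\le e$. Divide $Q_j$ into
cubes of side comparable to $\sqrt t$. The embedding $W^{1,4}\subset L^\infty$ and
H\"older's inequality on each of them give
\[
\norm{v}_{L^\infty(Q_j)}\le C\big(\norm{v}_{L^p(Q_j)}+\sqrt t\,\norm{\nabla v}_{L^p(Q_j)}\big),
\]
with $C$ independent of $t$. Put $g_k=\varphi(D-k)e^{t\Delta}f$. The Gaussian
moment bound $\norm{\sum h_ka_k}_{L^p_\omega}\le C\sqrt p\,\norm{a_k}_{\ell^2}$
yields
\[
\mathbb E\norm{g(t)}_{L^p(Q_j)}^2\le\big(\mathbb E\norm{g(t)}_{L^p(Q_j)}^p\big)^{2/p}
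\le Cp\sum_k\norm{g_k}_{L^\infty(Q_j)}^2,
\]
and likewise for $\nabla g$. Since $e^{-\ii k\cdot x}g_k$ has spectrum in
$[-1,1]^3$, we have $\norm{g_k}_Z\le C\norm{g_k}_{L^2}$, and likewise for
$\nabla g_k$. Therefore
\[
\mathbb E\norm{g(t)}_Z^2\le C\big(4+\log\tfrac1t\big)\int(1+t|\xi|^2)e^{-2t|\xi|^2}|\widehat f|^2d\xi .
\]
Integration over $0<t\le1$ finishes the proof.
\end{proof}

\section{Construction of the Weak Solution}

Let $B(v,v')(t)=-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot(v\otimes v')\,ds$, where
$\nabla\cdot(v\otimes v')=\sum_j\partial_j(v_jv')$. For $0<T\le1$ put
\[
\norm{v}_{X_T}=\sup_{t\le T}\sqrt t\,\norm{v(t)}_{L^\infty}
+\sup_{x,\ r^2\le T}\Big(r^{-3}\int_0^{r^2}\!\!\int_{|y-x|<r}|v|^2\,dy\,dt\Big)^{1/2}.
\]
Koch and Tataru \cite{KT} proved that
\begin{equation}\label{KT}
\norm{B(v,v')}_{X_T}\le C\norm{v}_{X_T}\norm{v'}_{X_T},
\end{equation}
with $C$ independent of $T$, for fields on $\R^3$ and in particular for periodic
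ones. The kernel of $e^{t\Delta}\PP\nabla\cdot$ is bounded by
$C(\sqrt t+|x|)^{-4}$. To control the energy in the whole space, we use the norm
\[
\norm{v}_{Y_T}^2=\sum_j\norm{1_{Q_j}v}_{X_T}^2 .
\]
Covering $Q_j$ by balls of radius $\sqrt T$ shows that
\begin{equation}\label{emb}
\norm{v}_{X_T}+\norm{v}_{L^2((0,T)\times\M)}+\sup_{t\le T}\sqrt t\,\norm{v(t)}_{L^2}\le C\norm{v}_{Y_T}.
\end{equation}

\begin{Lemma}\label{Ylem}
Uniformly for $0<T\le1$, we have
$\norm{B(v,v')}_{Y_T}\le C\norm{v}_{Y_T}\norm{v'}_{Y_T}$. If $g=e^{t\Delta}u_0$,
then $\norm{g}_{Y_T}\le C\norm{g}_{L^2(0,T;Z)}$.
\end{Lemma}

\begin{proof}
Write $v_k=1_{Q_k}v$, so that $B(v,v')=\sum_kB(v_k,v_k')$. We have
\[
\norm{1_{Q_j}B(v_k,v'_k)}_{X_T}\le C\jb{j-k}^{-4}\norm{v_k}_{X_T}\norm{v'_k}_{X_T}.
\]
For $|j-k|\le4$ this is \eqref{KT}. Otherwise it follows from the kernel bound and
$\norm{v_k}_{L^2_{t,x}}\le C\norm{v_k}_{X_T}$. Young's inequality on $\Z^3$ gives
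the first claim.

Let $\alpha_k=\norm{g}_{L^2(0,T;L^\infty(Q_k))}$. The integral part of
$\norm{1_{Q_j}g}_{X_T}$ is at most $C\alpha_j$. The identity
$g(t)=t^{-1}\int_0^te^{(t-s)\Delta}g(s)\,ds$ gives
$\sqrt t\,\norm{g(t)}_{L^\infty(Q_j)}\le C\sum_k\jb{j-k}^{-4}\alpha_k$. The second
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
By Proposition \ref{prob}, almost surely $f^\omega\in H^{-1}$ and
$g\in L^2(0,1;Z)$. Fix such an $\omega$. We have
$\norm{P_{\le N}g(t)}_Z\le C\norm{g(t)}_Z$, and $P_{\le N}g(t)\to g(t)$ in $H^2$
for each $t>0$. Hence $P_{\le N}g\to g$ in $L^2(0,1;Z)$.

Choose $\delta$ so that $\norm{g}_{L^2(0,\delta;Z)}$ is sufficiently small. By
Lemma \ref{Ylem}, Picard iteration gives small solutions in $Y_\delta$ of
\[
\tilde u_N=P_{\le N}g+B(\tilde u_N,\tilde u_N),\qquad \tilde u=g+B(\tilde u,\tilde u),
\]
and $\tilde u_N\to\tilde u$ in $Y_\delta$. The kernel bound also gives
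$\norm{B(v,v)}_{L^\infty_tL^q}\le C\norm{v}_{X_\delta}\norm{v}_{L^\infty_tL^q}$ for
$q=2,\infty$. So, for each $N$, the iterates stay bounded in
$L^\infty(0,\delta;L^2\cap L^\infty)$. Thus $\tilde u_N$ is the smooth solution,
and $u_N=\tilde u_N$ on $[0,\delta]$. By \eqref{emb}, $u_N\to\tilde u$ in
$L^2((0,\delta)\times\M)$. The limit is a mild solution which is bounded away from
$t=0$, so it is smooth on $(0,\delta)$.

For $0<\delta_0\le\delta$, the energy inequality and \eqref{emb} give
\[
\norm{u_N(t)}_{L^2}^2+2\int_{\delta_0}^t\norm{\nabla u_N}_{L^2}^2ds
\le\norm{u_N(\delta_0)}_{L^2}^2\le C/\delta_0\qquad(t\ge\delta_0).
\]
The equation then bounds $\partial_tu_N$ in
$L^2_{\rm loc}([\delta,\infty);H^{-3})$. By the Aubin--Lions lemma, $(u_N)$ is
precompact in $L^2_{\rm loc}([\delta,\infty)\times\M)$, and hence in
$L^2_{\rm loc}([0,\infty)\times\M)$. Both \eqref{weak} and the energy bounds pass
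to any limit point.
\end{proof}

\section{Estimates for Oscillating Data}

This section is deterministic. We follow a solution through $n$ widely separated
frequency scales, using the norms
\[
\norm{v}_\cA=\int|\widehat v|\,d\xi,\qquad \norm{v}_{-1}=\int\jb\xi^{-1}|\widehat v|\,d\xi .
\]
Fix $n\ge2$, powers of two $4\le M_0\le\dots\le M_n$ with $M_{l+1}\le M_l^2$, and a
number $1\le R\le M_0$. Set $N_n=1$ and, for $0\le l<n$,
\[
N_l=M_l^{20}N_{l+1},\qquad
\eta_l=\begin{cases}(1,0,0),&l\text{ even},\\(1,1,0),&l\text{ odd},\end{cases}
\qquad \nu_l=\eta_l/|\eta_l| .
\]
A \emph{representation} of a frequency $\xi$ is an identity
\[
\xi=\sum_{l<n}p_lN_l\eta_l+\zeta,\qquad p_l\in\Z .
\]
Its \emph{cost} is $\sum_l|p_l|/M_l+|\zeta|/R$. Let $|\xi|_*$ be the infimum of the
costs. This function of $\xi$ is subadditive.

Let $\Gamma$ be the set of frequencies having a representation with
$|p_l|\le M_l^4$ for all $l$ and $|\zeta|\le M_n^4$. For such a representation,
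downward induction on $l$ gives
\begin{equation}\label{tail}
\Big|\sum_{l<k<n}p_kN_k\eta_k+\zeta\Big|\le2M_{l+1}^4N_{l+1}\le2M_l^8N_{l+1}=2M_l^{-12}N_l .
\end{equation}
In particular it is unique. The \emph{level} of $\xi\in\Gamma$ is the least $l$
with $p_l\ne0$, and is $n$ if there is none. Let $\Pi_l$, $\Pi_{>l}$, $\Pi_{\ge l}$
be the Fourier projections onto the frequencies in $\Gamma$ of the indicated
levels.

Let $\Gamma_l$ be the set of frequencies having a representation of cost at most
$M_l$ with $p_k=0$ for $k<l$. A sum of at most $2M_l$ elements of $\Gamma_l$ lies
in $\Gamma$ and has level at least $l$, and its $p_k$ are the sums of those of the
terms. Finally, for $l<n$, let $\mathcal I_l$ be the Fourier multiplier equal to
$(\ii p_lN_l|\eta_l|)^{-1}$ on level $l$ and to zero elsewhere, and put
\[
\mathcal Q_l(F,F')=-\tfrac12(I-\nu_l\otimes\nu_l)\,\Pi_l\big((\nu_l\cdot F)F'\big),
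\qquad t_l=\sum_{k<l}(N_kN_{k+1})^{-1}.
\]
The time $t_n$ is defined by the same formula.

\begin{Proposition}\label{cascade}
There is an absolute constant $C_0$ with the following property. Let $a\ge C_0$ and
$b_l=C_0^{-1}(C_0a)^{2^l}$, and suppose that $M_l\ge n^2b_l^{10}$ for all $l$. Let
$u_0\in H^\infty$ satisfy
$\int e^{|\xi|_*}\jb\xi^{-1}|\widehat{u_0}|\,d\xi\le a$. Then the solution $u$ of
\eqref{NS} is smooth on $[0,t_n]$. There are real vector fields $\Phi_l=\Pi_l\Phi_l$,
$l<n$, with spectrum in $\Gamma_l$ and $\norm{\Phi_l}_\cA\le2b_l$, such that
\begin{align}
\Big\Vert u(t_l)-\Pi_{\ge l}\Big(u_0-\tfrac12\PP\nabla\cdot\sum_{k<l}\Phi_k\otimes\Phi_k\Big)\Big\Vert_{-1}
&\le M_0^{-1}\qquad(l\le n),\label{c1}\\
\Big\Vert\Phi_l-\mathcal I_lu_0-\sum_{k<l}\mathcal Q_l(\Phi_k,\Phi_k)\Big\Vert_\cA
&\le M_0^{-1}\qquad(l<n).\label{c2}
\end{align}
Moreover,
\begin{equation}\label{c3}
\int_{|\xi|\ge1}e^{\sqrt{|\xi|}/(2R)}\jb\xi^{-1}|\widehat u(t_n,\xi)|\,d\xi\le b_n .
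\end{equation}
\end{Proposition}

\begin{proof}
Put $\gamma_l=1-l/(2n)$, $\tau_0=0$ and $\tau_{l+1}=(N_lN_{l+1})^{-1/2}$. We show
by induction that $u$ is smooth on $[0,t_l]$ and
\begin{equation}\label{ind}
\int e^{\gamma_l|\xi|_*+\tau_l|\xi|}\jb\xi^{-1}|\widehat u(t_l,\xi)|\,d\xi\le b_l .
\end{equation}
For $l=0$ this is the hypothesis. Assume it for some $l<n$, and write $M=M_l$,
$b=b_l$ and $T=t_{l+1}-t_l=\tau_{l+1}^2$. The constants $C$ below are absolute, and
$C_0$ is chosen large compared with them.

\medskip\noindent\emph{Step 1: splitting the datum.}
Let $v$ be the part of $u(t_l)$ with frequencies in $\Gamma_l$, and define
$\Phi_l=\mathcal I_lv$. Then $\norm{\Phi_l}_\cA\le2b$.

Suppose that $\xi\notin\Gamma_l$ has a representation of cost at most $M$. Then
$l\ge1$, the first $l$ terms add up to a nonzero point of $N_{l-1}\Z^3$, and the
others add up to a point of $\Gamma_l$. By \eqref{tail}, $|\xi|\ge N_{l-1}/2$, so
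$\tau_l|\xi|\ge M_{l-1}^{10}/2\ge M$. Every other $\xi\notin\Gamma_l$ has
$|\xi|_*\ge M$. Hence
\begin{equation}\label{r0}
\int e^{\gamma_{l+1}|\xi|_*}\jb\xi^{-1}|\widehat u(t_l)-\widehat v|\,d\xi\le be^{-M/(2n)} .
\end{equation}

\medskip\noindent\emph{Step 2: bilinear estimates.}
For $0\le t\le T$ let $W(t,\xi)=\exp(\gamma_{l+1}|\xi|_*+t|\xi|/\sqrt T)$, and
define
\[
[F](\xi)=\jb\xi^{-1}\norm{W\widehat F(\cdot,\xi)}_{L^\infty(0,T)}+\norm{W\widehat F(\cdot,\xi)}_{L^2(0,T)},
\qquad \norm{F}=\int[F]\,d\xi .
\]
If $\xi=\xi'+\xi''$ and $s\le t\le T$, then
\[
W(t,\xi)e^{-(t-s)|\xi|^2}\le2e^{-(t-s)|\xi|^2/2}\,W(s,\xi')W(s,\xi'').
\]
In particular $\norm{e^{t\Delta}v}\le Cb$. Also, the function
$y(t)=|\xi|\int_0^te^{-(t-s)|\xi|^2/2}q(s)\,ds$ satisfies
\begin{equation}\label{duh}
\jb\xi^{-1}\norm{y}_{L^\infty}+\norm{y}_{L^2}\le C\min\big(\norm{q}_{L^1},|\xi|^{-1}\norm{q}_{L^2}\big).
\end{equation}

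Let $F,F'$ be divergence-free, with frequencies that are sums of at most $M$
elements of $\Gamma_l$. Call a frequency \emph{high} if it has level $l$, and
\emph{low} if it has a larger level. The Fourier transform of $B(F,F')$ at $\xi$ is
\[
-\ii\int_0^te^{-(t-s)|\xi|^2}\,\PP(\xi)\int\big(\xi\cdot\widehat F(s,\xi')\big)\widehat{F'}(s,\xi'')\,d\xi'ds,
\qquad\xi''=\xi-\xi' .
\]
The contribution of a pair $(\xi',\xi'')$ to $[B(F,F')](\xi)$ is at most
$C\mu\,[F](\xi')[F'](\xi'')$, with the following values of $\mu$.
\begin{itemize}
\item If $\xi',\xi''$ are high and $\xi$ is low, then $\mu=1$, by the first bound
in \eqref{duh} and Cauchy--Schwarz in time.
\item If $\xi',\xi'',\xi$ are all high, then $\mu=M^{-12}$. Indeed, by
\eqref{tail} both $\xi$ and $\xi'$ make an angle $O(M^{-12})$ with the line
$\R\eta_l$. Since $\xi'\cdot\widehat F(\xi')=0$, we get
$|\xi\cdot\widehat F(\xi')|\le CM^{-12}|\xi||\widehat F(\xi')|$.
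\item If exactly one of $\xi',\xi''$ is low, then $\xi$ is high and $\mu=M^{-12}$.
Here we use the second bound in \eqref{duh}, with the low factor in $L^\infty_t$
and the high factor in $L^2_t$.
\item If both are low, then $\mu=M^{-4}$. Here we use the first bound in
\eqref{duh}, with both factors in $L^\infty_t$, and
$T\jb{\xi'}\jb{\xi''}\le CM^{-4}$.
\end{itemize}
Thus $B=B_0+B_1$, where $B_0(F,F')=\Pi_{>l}B(\Pi_lF,\Pi_lF')$ and
\begin{equation}\label{bil}
\norm{B_0(F,F')}\le C\norm{\Pi_lF}\,\norm{\Pi_lF'},\qquad
\norm{B_1(F,F')}\le CM^{-4}\norm{F}\,\norm{F'} .
\end{equation}

\medskip\noindent\emph{Step 3: an approximate solution.}
Let $U^1=e^{t\Delta}v$ and $U^q=\sum_{q'+q''=q}B(U^{q'},U^{q''})$ for
$2\le q\le M$. The frequencies of $U^q$ are sums of $q$ elements of $\Gamma_l$. Put
$S(k)=\sum_{q\le k}2^q\norm{U^q}$ and $S'(k)=\sum_{q\le k}2^q\norm{\Pi_lU^q}$.
Since $\Pi_lB_0=0$, the estimates \eqref{bil} give, for $k<M$,
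\[
S'(k+1)\le Cb+CM^{-4}S(k)^2,\qquad S(k+1)\le Cb+CS'(k)^2+CM^{-4}S(k)^2 .
\]
As $M\ge b^{10}$, induction on $k$ yields
\begin{equation}\label{maj}
S'(M)\le Cb,\qquad S(M)\le Cb^2 .
\end{equation}
The field $U=\sum_{q\le M}U^q$ solves
$\partial_tU-\Delta U=-\PP\nabla\cdot(U\otimes U-\mathcal F)$, where $\mathcal F$
is the sum of $U^{q'}\otimes U^{q''}$ over $q',q''\le M<q'+q''$. By \eqref{maj} and
\eqref{bil},
\begin{equation}\label{res}
\int_0^T\!\!\int W|\widehat{\mathcal F}|\,d\xi\,dt+\norm{U-U^1-B(U,U)}\le C2^{-M}b^4 .
\end{equation}

\medskip\noindent\emph{Step 4: stability.}
We use the inequality of Lei and Lin \cite{LL}, with a weight. While $u$ is smooth,
$r(t)=u(t_l+t)-U(t)$ solves
\[
\partial_tr-\Delta r=-\PP\nabla\cdot(U\otimes r+r\otimes U+r\otimes r+\mathcal F).
\]
Set $\mathcal X=\int W\jb\xi^{-1}|\widehat r|$, $\mathcal Y=\int W\jb\xi|\widehat r|$
and $\mathcal U=\int W|\widehat U|$. Then
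$\int W|\widehat r|\le\sqrt{\mathcal X\mathcal Y}$ and
$\norm{\mathcal U}_{L^2(0,T)}\le Cb^2$. Since
$\partial_tW\le\frac12(|\xi|^2+T^{-1})W$, we obtain
\[
\mathcal X'+\tfrac12\mathcal Y\le T^{-1}\mathcal X+2\,\mathcal U\sqrt{\mathcal X\mathcal Y}
+\mathcal X\mathcal Y+\int W|\widehat{\mathcal F}| .
\]
To justify this, one first replaces $W$ by the bounded submultiplicative weight
$\min(W,W_0)$, and lets the constant $W_0$ tend to infinity at the end. As long as
$\mathcal X\le\frac18$, it follows that
$\mathcal X'+\frac14\mathcal Y\le(T^{-1}+8\,\mathcal U^2)\mathcal X+\int W|\widehat{\mathcal F}|$.
We have $M/n\ge M^{1/2}b^5$. So Gronwall's lemma, \eqref{r0}, \eqref{res} and a
continuity argument give
\begin{equation}\label{stab}
\sup_t\mathcal X+\int\mathcal Y\,dt\le Ce^{Cb^4}\big(be^{-M/(2n)}+2^{-M}b^4\big)\le M^{-2}.
\end{equation}
This bounds $\int\norm{u}_{L^\infty}^2dt$, so $u$ is smooth up to $t_{l+1}$. By
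\eqref{maj} and \eqref{stab}, the left side of \eqref{ind} for $l+1$ is at most
$Cb^2+1\le C_0b^2=b_{l+1}$. The induction is complete.

\medskip\noindent\emph{Step 5: the averaged stress.}
By \eqref{bil}--\eqref{res}, $\norm{\Pi_l(U-U^1)}\le CM^{-4}b^4$, and therefore
\[
\norm{\Pi_{>l}(U-U^1)-B_0(U^1,U^1)}\le CM^{-4}b^5 .
\]
We evaluate at time $T$ in the norm $\norm{\cdot}_{-1}$. The high part of $U(T)$ is
$O(be^{-M^{10}/2})$, because of the weight $W$. At low frequencies
$T|\xi|^2\le4M^{-4}$, so $\Pi_{>l}U^1(T)=\Pi_{>l}v+O(M^{-4}b)$.

Let $\xi',\xi''$ be high with low sum $\xi$. Their coefficients $p_l$ are opposite.
With $\kappa=(p_lN_l|\eta_l|)^2$ we thus have
$\widehat v(\xi')\otimes\widehat v(\xi'')=\kappa\,\widehat{\Phi_l}(\xi')\otimes\widehat{\Phi_l}(\xi'')$.
Since $T\kappa\ge M^{20}$, \eqref{tail} gives
\[
\int_0^Te^{-(T-s)|\xi|^2}\,\kappa\,e^{-s(|\xi'|^2+|\xi''|^2)}ds=\tfrac12+O(M^{-4}).
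\]
Together with \eqref{r0} and \eqref{stab}, this proves
\[
\big\Vert u(t_{l+1})-\Pi_{>l}\big(u(t_l)-\tfrac12\PP\nabla\cdot(\Phi_l\otimes\Phi_l)\big)\big\Vert_{-1}\le CM_l^{-2}.
\]
Iterating, and using \eqref{r0} for $l=0$, we obtain \eqref{c1} with the better
bound $CnM_0^{-2}\le CM_0^{-3/2}$.

Now apply $\mathcal I_l$, which satisfies
$\norm{\mathcal I_lF}_\cA\le2\norm{F}_{-1}$, and recall \eqref{r0}. On level $l$ we
have $\xi/(p_lN_l|\eta_l|)=\nu_l+O(M_l^{-12})$ and
$\PP(\xi)=I-\nu_l\otimes\nu_l+O(M_l^{-12})$. These replacements cost at most
$CM_l^{-12}\sum_{k<l}b_k^2\le M_l^{-2}$, and \eqref{c2} follows.

Finally, if $|\xi|\le N_{n-1}/2$, then every representation has $|\zeta|\ge|\xi|$,
so $|\xi|_*\ge|\xi|/R$. Otherwise $\tau_n|\xi|\ge\sqrt{|\xi|/2}$. Hence \eqref{ind}
for $l=n$ implies \eqref{c3}.
\end{proof}

\section{Construction of the Divergent Data}

The datum in Theorem \ref{main}(ii) is a sum of blocks. We first study one block.
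It depends on a number $A\ge A_0$ and an even integer $m\ge m_0(A)$. Here $A_0$ is
a large constant, and $m_0(A)$ is large enough for the inequalities below. The
constants $c,C,C_1,C_2,C_3$ depend on neither $A$ nor $m$, and $o(1)$ refers to
$m\to\infty$ with $A$ fixed.

In Section 4 take $n=m+2$, $R=m$, $a=C_1A$ with $C_1$ fixed below, and
\[
\log_2M_l=L\,2^{\,n-\lfloor(n-l)/8\rfloor},\qquad L=\lceil20\log_2(C_0a)\rceil .
\]
Since $\log_2M_l\ge L\max(2^l,2^{7n/8})$, all conditions on the $M_l$ hold.
Moreover,
\begin{equation}\label{sizes}
M_0\ge2^{2^{7m/8}},\qquad 2^m\le\log_2N_0\le CL\,2^m .
\end{equation}
Write $y_l=N_l\eta_l\cdot x$ for $l\le m$, and $z=N_{m+1}\eta_{m+1}\cdot x$. Let
$\nabla^\perp=(-\partial_2,\partial_1,0)$, and let $\theta_l=e_2$ for even $l$ and
$\theta_l=(e_2-e_1)/\sqrt2$ for odd $l$.

On $\T^3$ put $\chi=1$ and $\iota=1$. On $\R^3$ put $\iota=0$, and let
$\widehat\chi$ be a smooth even probability density supported in a ball about the
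origin on which $\varphi=1$. Let $\sigma=A2^{-m}$ and $r_j=2^{m-1-j}$. Partition
$\{1,\dots,J\}$ into sets $I_j$, $0\le j<m/2$, with $|I_j|=r_j$; thus $J<2^m$.
Given real coefficients $\beta_k$ and $\beta'_j$, define
\[
c_j=\sigma\chi\cdot\begin{cases}
\sum_{k\in I_j}\beta_ke^{\ii4^kz},&0\le j<m/2,\\
\beta_j',&m/2\le j<m,\\
\beta_m'+\iota\,8^{-m}\beta_{m+1}'e^{\ii x_1},&j=m,
\end{cases}
\qquad
\psi=2\operatorname{Re}\sum_{j=0}^mc_je^{\ii(y_0+\dots+y_j)} .
\]
The block is $\nabla^\perp\psi$. Its frequencies have level $0$, cost at most $3$,
and length between $0.9N_0$ and $1.1N_0$. We call the coefficients
\emph{admissible} if
\begin{equation}\label{adm}
\sum_{k\le J}\big(\beta_k^2+\big|\log|\beta_k|\big|\big)\le C_22^m,\qquad
2^{-m}\le|\beta_j'|\le m\quad(m/2\le j\le m+1),
\end{equation}
where $C_2=2\,\mathbb E(h_0^2+|\log|h_0||)$. By Chebyshev's inequality, independent
standard Gaussians are admissible except with probability $O(m2^{-m})$. For
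admissible coefficients,
\begin{equation}\label{cb}
\norm{\psi}_\cA\le CA,\qquad\sum_j|c_j|\le CA|\chi|,\qquad
|c_j|\ge2^{-2m-1}A|\chi|\quad(j\ge m/2).
\end{equation}

On $\R^3$ we fix a real even $\vartheta\in C_c^\infty(\mathcal B)$ with
$\vartheta\ne0$ and $\widehat\vartheta\ge0$, and use the test field
$\phi=\partial_1\partial_2\nabla^\perp\vartheta$.

\begin{Proposition}\label{block}
Suppose that the coefficients are admissible. Let $\bar u\in H^\infty$ be a datum
with spectrum in $\{|\xi|\le m\}$ and $\norm{\bar u}_{-1}\le A$. Then the solution
with $u_0=\nabla^\perp\psi+\bar u$ is smooth up to a time $t_*\le2^{-m}$ at which
\[
\int u(t_*)\cdot\phi\,dx\ge A\quad\text{on }\R^3,\qquad
2\norm{u(t_*)}_{L^2}^2-\norm{\nabla u(t_*)}_{L^2}^2\ge A\quad\text{on }\T^3 .
\]
\end{Proposition}

We prepare the proof with two lemmas. If $C_1$ is large enough, Proposition
\ref{cascade} applies to $u_0$, and $t_n\le2/N_{n-1}\le2^{-m}$. From now on we treat
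$y_0,\dots,y_m,z\in\R/2\pi\Z$ and $x$ as independent variables, by replacing
$e^{\ii\xi\cdot x}$, for $\xi\in\Gamma$, with
$e^{\ii(p_0y_0+\dots+p_my_m+p_{m+1}z+\zeta\cdot x)}$. This respects the products in
Proposition \ref{cascade}, and the supremum norm in the new variables is at most
$\norm{\cdot}_\cA$. Let $E_l$ be the average over $y_0,\dots,y_l$, and let
$\av{\cdot}$ be the average over $z$. Then
\[
\Pi_l=E_{l-1}-E_l\quad(1\le l\le m),\qquad
\Pi_{m+1}F=E_mF-\av{E_mF},\qquad\Pi_nF=\av{E_mF}.
\]
For fixed $(z,x)$, write $|F|_\infty$ for the supremum over $y_0,\dots,y_m$. Then
$|\mathcal Q_l(F,F')|_\infty\le|F|_\infty|F'|_\infty$ for $1\le l\le m$.

Without its error term, the recursion \eqref{c2} can be solved explicitly. Define
$\mu_0=1$ and, for $l\le m$,
\begin{equation}\label{mu}
\mu_l=\frac{(-1)^l}2\,\overline{c_{l-1}}\sum_{k<l,\ l-k\text{ odd}}|\mu_k|^2\quad(l\ge1),\qquad
\psi_l=2\operatorname{Re}\Big(\mu_l\sum_{j=l}^mc_je^{\ii(y_l+\dots+y_j)}\Big).
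\end{equation}
Then $\psi_0=\psi$, and we claim that
\begin{equation}\label{exact}
\psi_l\theta_l=\sum_{k<l}\mathcal Q_l(\psi_k\theta_k,\psi_k\theta_k)\qquad(1\le l\le m).
\end{equation}
Indeed, $(\nu_l\cdot\theta_k)(I-\nu_l\otimes\nu_l)\theta_k$ vanishes if $l-k$ is
even, and equals $-\frac12(-1)^l\theta_l$ if $l-k$ is odd. The terms of level $l$
in $\psi_k^2$ are those containing $\overline{c_{l-1}}c_j$ with $j\ge l$, and their
conjugates. So
\[
\Pi_l(\psi_k^2)=4|\mu_k|^2\operatorname{Re}\Big(\overline{c_{l-1}}\sum_{j=l}^mc_je^{\ii(y_l+\dots+y_j)}\Big),
\]
which proves \eqref{exact}.

Put $s_l=1+\sum_{k\le l}|\psi_k|_\infty$. By \eqref{cb} and \eqref{exact},
$s_0\le CA$ and $s_{l+1}\le2s_l^2$. Define
\[
G(z,x)=|\mu_mc_m|^2,\qquad K=(C_3A)^{2^{m-1}},\qquad\Lambda=2^{2^{2m/3}} .
\]
For $C_3$ large we have $s_{m-1}+\sum_{k<m}\norm{\Phi_k}_\cA\le K$.

\begin{Lemma}\label{lower}
At each $x$ with $\chi(x)=1$, we have $\av G\ge(cA)^{2^{m+1}}$.
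\end{Lemma}

\begin{proof}
The set where $\operatorname{sgn}(\beta_k)\cos(4^kz)\ge\frac12$ consists of
intervals of length $\frac{2\pi}34^{-k}$, repeated with period $2\pi4^{-k}$. Each
of them contains a whole interval belonging to $k+1$. Hence all $J$ inequalities
hold on one interval of length $\frac{2\pi}34^{-J}$. On this interval, for $j<m/2$,
the inequality of arithmetic and geometric means gives
\[
\frac{|c_j|}2\ge\frac\sigma4\sum_{k\in I_j}|\beta_k|\ge A2^{-j-3}\prod_{k\in I_j}|\beta_k|^{1/r_j}.
\]
By \eqref{mu}, $|\mu_{l+1}|\ge\frac12|c_l||\mu_l|^2$, and so
$|\mu_m|\ge\prod_{j<m}(|c_j|/2)^{r_j}$. We have $\sum_{j<m}r_j=2^m-1$,
$\sum_j(j+3)r_j\le2^{m+2}$ and $\sum_{m/2\le j<m}r_j<2^{m/2}$. With \eqref{adm} and
\eqref{cb}, this gives $|\mu_mc_m|\ge(cA)^{2^m}$ on the interval. Since $J<2^m$,
the lemma follows after decreasing $c$.
\end{proof}

For any fixed $c>0$, a sufficiently large $A_0$ ensures that
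\begin{equation}\label{negl}
\Lambda K^2\le(cA)^{2^{m+1}} .
\end{equation}
The error $M_0^{-1}$ in \eqref{c2} is far larger than $1/K$. The next lemma shows
that it is harmless all the same, provided it is propagated pointwise in $(z,x)$.

\begin{Lemma}\label{shadow}
The tensor $\mathcal S=\frac12\sum_{k\le m}E_m(\Phi_k\otimes\Phi_k)$ satisfies, at
every $(z,x)$,
\[
\mathcal S=G\,e_2\otimes e_2+O(G/\Lambda+K^2).
\]
\end{Lemma}

\begin{proof}
Fix $(z,x)$. We first show that
\begin{equation}\label{sq}
s_l^2\le\Lambda s_{l+1}\qquad(l<m).
\end{equation}
Let $k\le l$ maximize $|\psi_k|_\infty$. If $k<m/2$ or $|\psi_k|_\infty\le1$, then
$s_l\le(m+2)(CA)^{2^{m/2}}\le\Lambda$, and \eqref{sq} follows from
$s_l\le s_{l+1}$. Otherwise, \eqref{cb} gives $|\psi_k|_\infty\le CA|\chi||\mu_k|$
and
\[
|\psi_{k+1}|_\infty\ge|\mu_{k+1}c_{k+1}|\ge\tfrac12|c_kc_{k+1}||\mu_k|^2\ge c\,2^{-4m}|\psi_k|_\infty^2 .
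\]
Then $s_l^2\le Cm^22^{4m}s_{l+1}$, which again implies \eqref{sq}.

Let $d_l=|\Phi_l-\psi_l\theta_l|_\infty$ and $\delta_l=M_0^{-1}+\sum_{k\le l}d_k$.
We have $\mathcal I_0u_0=\psi\theta_0+O(M_0^{-12}A)$ and $\mathcal I_lu_0=0$ for
$0<l<n$. So \eqref{c2} gives $\delta_0\le3/M_0$. As long as $\delta_l\le s_l$,
\eqref{c2} and \eqref{exact} give
\[
d_{l+1}\le M_0^{-1}+\sum_{k\le l}(2|\psi_k|_\infty+d_k)d_k\le M_0^{-1}+3s_l\delta_l .
\]
Thus $\delta_{l+1}\le5s_l\delta_l$, and by \eqref{sq},
$\delta_{l+1}/s_{l+1}\le5\Lambda\,\delta_l/s_l$. By \eqref{sizes},
$3(5\Lambda)^m/M_0\le1/\Lambda$. Hence the induction continues up to $l=m$, and
\[
d_m\le s_m/\Lambda,\qquad s_m\le2\sqrt G+K .
\]
Now $\frac12E_m(\psi_m^2)=G$ and $\theta_m=e_2$, while the terms of $\mathcal S$
with $k<m$ add up to $O(K^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
\emph{The whole space.} Take $t_*=t_{m+1}$, and pair \eqref{c1} with $\phi$. The
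terms of level $m+1$ have norm $O(b_{m+1})$ in $\norm{\cdot}_{-1}$ and frequency at
least $N_{m+1}/2$, so they contribute $O(1)$. Put
$q=\partial_2\phi_2=\partial_1^2\partial_2^2\vartheta$. By Lemma \ref{shadow},
\begin{equation}\label{pair}
\int u(t_*)\cdot\phi=\int\av{\mathcal S}:\nabla\phi+O(A)
=\int\av G\,q+O\Big(\Lambda^{-1}\!\int\av G+K^2\Big).
\end{equation}
By \eqref{mu}, $\av G=\sum_{1\le k\le2^m}g_k\chi^{2k}$ with constants $g_k\ge0$.
Lemma \ref{lower} at $x=0$ gives $\sum g_k\ge(cA)^{2^{m+1}}$. Since
$\chi\ge\frac12$ on a fixed ball, $\int\av G\ge(cA)^{2^{m+1}}$ with a smaller $c$.

The function $\widehat q=\xi_1^2\xi_2^2\widehat\vartheta$ is positive almost
everywhere. Hence $q(0)>0$, and $\int\chi^{2k}q>0$ for every $k\ge1$. Also
$|\chi(x)|<1=\chi(0)$ for $x\ne0$, so $\int\chi^{2k}q/\int\chi^{2k}\to q(0)$ as
$k\to\infty$. It follows that $\int\chi^{2k}q\ge c\int\chi^{2k}$ for all $k\ge1$.
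By \eqref{negl}, the right side of \eqref{pair} is at least $c\int\av G\ge A$.

\medskip\noindent\emph{The torus.} Take $t_*=t_n$. Here $\mu_m$ depends only on
$z$, and
\[
c_m=\sigma\beta_m'(1+\varsigma e^{\ii x_1}),\qquad 16^{-m}/m\le|\varsigma|\le m4^{-m}.
\]
Let $\mathcal G=(\sigma\beta_m')^2\av{|\mu_m|^4}^{1/2}$. Then
$\av{G^2}^{1/2}=(1+o(1))\mathcal G$ uniformly in $x$. By Lemma \ref{lower} and
\eqref{negl}, $\mathcal G\ge\Lambda K^2/2$.

We need a lower bound for the variance $V=\av{|\mu_m|^4}-\av{|\mu_m|^2}^2$. By
\eqref{adm}, $\av{|c_0|^2}\le CA^22^{-m}\le\frac12$. So $|c_0|\le1$ on at least half
of the circle. There $|\mu_1|\le1$ and $s_1\le CA$, and therefore
$\sqrt G\le s_m\le(2s_1)^{2^{m-1}}\le K$, if $C_3$ was chosen large. By
Cauchy--Schwarz, $\av G\le K^2+2^{-1/2}\av{G^2}^{1/2}$. Hence
\begin{equation}\label{var}
V\ge\tfrac14\av{|\mu_m|^4}.
\end{equation}

Since $m+1$ is odd, \eqref{c2} and Lemma \ref{shadow} give
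\begin{align*}
\Phi_{m+1}&=-(I-\nu_1\otimes\nu_1)(\mathcal S-\av{\mathcal S})\nu_1+O(1)\\
&=-\tfrac12(G-\av G)\theta_1+O\big((G+\av G)/\Lambda+K^2\big).
\end{align*}
As $\av{\mathcal S}=O(\mathcal G)=O(\mathcal G^2/\Lambda)$, we obtain, uniformly in
$x$,
\[
\tfrac12\sum_{k<n}\Pi_n(\Phi_k\otimes\Phi_k)=\tfrac18V|c_m|^4\,\theta_1\otimes\theta_1+O(\mathcal G^2/\Lambda).
\]
For a function $S$ of $x_1$ alone,
$-\PP\nabla\cdot(S\,\theta_1\otimes\theta_1)=\frac12S'e_2$. So \eqref{c1} gives
\begin{equation}\label{out}
u(t_*)=\lambda\Big(\sin x_1+\frac\varsigma{1+\varsigma^2}\sin2x_1\Big)e_2+r,\qquad
\norm{r}_{H^{-1}}\le C\mathcal G^2/\Lambda,
\end{equation}
where $\lambda=-\frac14V(\sigma\beta_m')^4\varsigma(1+\varsigma^2)$. By \eqref{var},
$|\lambda|\ge|\varsigma|\mathcal G^2/16\ge A$.

The part of $r$ with $|\xi|\le8^m$ has $H^1$ norm at most
$C64^m\mathcal G^2/\Lambda=o(|\lambda|)$. By \eqref{c3}, the rest has $H^1$ norm at
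most $Cb_n\sup_{|\xi|>8^m}\jb\xi^2e^{-\sqrt{|\xi|}/(2m)}=o(1)$. Thus
$u(t_*)=\lambda e_2\sin x_1+o(|\lambda|)$ in $H^1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $A_j=A_0\,j!$. Let $f_j$ be the block with parameters $(A_j,m_j)$ and with all
coefficients equal to $1$, and write $N^{(j)}$ for its frequency $N_0$. We choose
the $m_j$ inductively.

Given a large $r$, let $m$ be the largest even integer for which $2N_0\le r$. By
\eqref{sizes}, $m\to\infty$ as $r\to\infty$, and $\log r\le C(A_j)2^m$. The block
consists of $O(2^m)$ wave packets with disjoint spectra in $\{|\xi|\le r\}$, each
of $H^{-1}$ norm $O(\sigma)$. Its squared norm in $\mathcal H_w$ is therefore at
most
\[
CA_j^22^{-m}w(r)\le C(A_j)\,\frac{w(r)}{\log r}.
\]
By hypothesis we can choose $r$, and hence $m_j$, so that
$\norm{f_j}_{\mathcal H_w}\le2^{-j}$, $m_j\ge m_0(A_j)$ and $m_j\ge2N^{(j-1)}$. Put
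$f=\sum_jf_j\in\mathcal H_w$.

The wave packets of a block are centred at distinct pairs $\pm k$ of lattice
points, and $\varphi(\xi\mp k)=1$ on their spectra. So $f_j^\omega$ is the same
block with independent standard Gaussian coefficients. By the Borel--Cantelli
lemma, these are almost surely admissible for all large $j$. Fix such an $\omega$.
For large $j$, the field $\bar u=\sum_{k<j}f_k^\omega$ has spectrum in
$\{|\xi|\le m_j\}$, and
\[
\norm{\bar u}_{-1}\le C(\omega)+C\sum_{k<j}A_k\le A_j .
\]
The $N^{(j)}$ are powers of two. By the choice of $\rho$, we have
$P_{\le N}f^\omega=f_j^\omega+\bar u$ for all dyadic $N$ with
$N^{(j)}\le N<N^{(j+1)}$. Hence Proposition \ref{block} applies to $u_N$ for all
large $N$, with $A=A_j\to\infty$ and $t_*\to0$.

On $\R^3$, the equation gives
\[
A_j\le\int u_N(t_*)\cdot\phi=\langle P_{\le N}f^\omega,\phi\rangle
+\int_0^{t_*}\!\!\int_{\mathcal B}u_N\cdot\Delta\phi+u_N\otimes u_N:\nabla\phi\;dx\,dt .
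\]
The first term on the right is bounded. So
$\norm{u_N}_{L^2((0,t_*)\times\mathcal B)}\to\infty$.

On $\T^3$ the data are two-dimensional. So $u_N$ is globally smooth, and the
nonlinearity conserves both energy and enstrophy. Following an argument of
Marchioro \cite{Mar}, consider
$\mathcal E(t)=\sum_\xi(2-|\xi|^2)|\widehat{u_N}(t,\xi)|^2$. Since $|\xi|^2$ is an
integer,
\[
\mathcal E'+2\mathcal E=2\sum_\xi(|\xi|^2-1)(|\xi|^2-2)|\widehat{u_N}(t,\xi)|^2\ge0 .
\]
As $u_N$ has mean zero, it follows that for all $t\ge t_*$,
\[
\sum_{|\xi|=1}|\widehat{u_N}(t,\xi)|^2\ge\mathcal E(t)\ge e^{-2t}\mathcal E(t_*)\ge(2\pi)^{-3}e^{-2t}A_j .
\]
Both assertions for the torus follow.
\end{proof}

\section{Two Further Obstructions}

\begin{proof}[Proof of Proposition \ref{further}]
(a) Choose $\frac12<\beta<\beta'<\min(\alpha,1)$, and let
\[
f=\sum_{k\in\{4,4^2,\dots\}}k^\beta(e_2\cos kx_1+e_3\cos kx_2).
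\]
Then $f\in H^{-\beta'}$, and almost surely $g=e^{t\Delta}f^\omega$ satisfies
$\norm{g(t)}_{L^2}\le C(\omega)t^{-\beta'/2}$. Suppose that a weak solution has
$v=u-g\in L^\infty(0,T;L^2)$. By \eqref{weak}, $v$ and $B(u,u)$ have the same
Fourier coefficients for almost every $t$.

Take $\xi=(k,k,0)$ and $k^{-2}\le t\le2k^{-2}$. The terms of $B(u,u)$ containing
$v$ contribute $O\big(k\int_0^t(1+\norm{g}_{L^2})\,ds\big)=O(1)$ to the coefficient
at $\xi$. The coefficient of $B(g,g)$ has modulus
\[
\tfrac14k^{1+2\beta}\,te^{-2k^2t}\,|h_{ke_1}h_{ke_2}|\ge c\,k^{2\beta-1}|h_{ke_1}h_{ke_2}| .
\]
Almost surely this is unbounded in $k$, a contradiction.

(b) The first step is a deterministic necessary condition, which should be compared
with \cite{CH}. Let $u$ be a weak solution on $[0,T)$. Test \eqref{weak} with
$\kappa(t)e^{t\Delta}\phi_0$, where $\kappa\in C_c^\infty([0,T))$ and
$\kappa(0)=1$. The linear terms are $O(\norm{\phi_0}_{H^1})$. Hence
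\[
f^\omega-\PP\nabla\cdot F\in H^{-1},\qquad\text{where }
F=\int_0^T\kappa(t)e^{t\Delta}(u\otimes u)\,dt\in L^1 .
\]
The operator $|D|^{-1}\PP\nabla\cdot$ is of weak type $(1,1)$. So the fields
$F_N=|D|^{-1}P_{\le N}f^\omega$ are bounded in $L^{1,\infty}(\T^3)$.

On the other hand, $F_N(x)$ is a centred Gaussian vector. Let $V_N$ be the spatial
mean of $\mathbb E|F_N(x)|^2$. Then $V_N\to\infty$, since $f\notin H^{-1}$, and
$\mathbb E|F_N(x)|^2\le2V_N$ for every $x$. Thus $\mathbb E|F_N(x)|^2\ge V_N/2$ on
at least a third of the torus. At such points, $|F_N(x)|\le V_N^{1/4}$ has
probability $O(V_N^{-1/4})$. By Fubini's theorem and Markov's inequality, with
probability tending to one, $|F_N|>V_N^{1/4}$ on at least a sixth of the torus.
Hence $\sup_N\norm{F_N}_{L^{1,\infty}}=\infty$ almost surely, and no weak solution
exists.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} J.~Bourgain and N.~Pavlovi\'c, Ill-posedness of the Navier--Stokes
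equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008).
\bibitem{BT} N.~Burq and N.~Tzvetkov, Random data Cauchy theory for supercritical
wave equations I: local theory, \emph{Invent. Math.} 173 (2008).
\bibitem{CGP} J.-Y.~Chemin, I.~Gallagher and M.~Paicu, Global regularity for some
classes of large solutions to the Navier--Stokes equations, \emph{Ann. of Math.}
173 (2011).
\bibitem{CWYY} R.~M.~Chen, D.~Wang, S.~Yao and C.~Yu, Almost sure existence of
Navier--Stokes equations with randomized data in the whole space, arXiv:1308.1588.
\bibitem{CDP} A.~Cheskidov, M.~Dai and S.~Palasek, Instantaneous Type I blow-up and
non-uniqueness of smooth solutions of the Navier--Stokes equations,
arXiv:2511.09556.
\bibitem{CH} A.~Cheskidov and H.~Hou, Global existence of smooth solutions to the
Navier--Stokes equations for initial data with infinite energy, arXiv:2610.18797.
\bibitem{Che} I.~Chevyrev, Norm inflation for a non-linear heat equation with
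Gaussian initial conditions, arXiv:2205.14350.
\bibitem{CP} M.~P.~Coiculescu and S.~Palasek, Non-uniqueness of smooth solutions of
the Navier--Stokes equations from critical data, \emph{Invent. Math.}
\bibitem{DC} C.~Deng and S.~Cui, Random-data Cauchy problem for the periodic
Navier--Stokes equations with initial data in negative-order Sobolev spaces,
arXiv:1103.6170.
\bibitem{DZ} L.~Du and T.~Zhang, Almost sure existence of global weak solutions for
incompressible MHD equations in negative-order Sobolev space, \emph{J. Differential
Equations} 263 (2017).
\bibitem{Hop} E.~Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen
Grundgleichungen, \emph{Math. Nachr.} 4 (1951).
\bibitem{Kah} J.-P.~Kahane, \emph{Some Random Series of Functions}, 2nd ed.,
Cambridge University Press, 1985.
\bibitem{KT} H.~Koch and D.~Tataru, Well-posedness for the Navier--Stokes
equations, \emph{Adv. Math.} 157 (2001).
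\bibitem{LL} Z.~Lei and F.~Lin, Global mild solutions of Navier--Stokes equations,
\emph{Comm. Pure Appl. Math.} 64 (2011).
\bibitem{Ler} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace,
\emph{Acta Math.} 63 (1934).
\bibitem{LW} Y.-X.~Lin and Y.-G.~Wang, Almost sure global weak solutions and
optimal decay for the incompressible generalized Navier--Stokes equations,
arXiv:2509.17171.
\bibitem{Mar} C.~Marchioro, An example of absence of turbulence for any Reynolds
number, \emph{Comm. Math. Phys.} 105 (1986).
\bibitem{NPS} A.~R.~Nahmod, N.~Pavlovi\'c and G.~Staffilani, Almost sure existence
of global weak solutions for supercritical Navier--Stokes equations, \emph{SIAM J.
Math. Anal.} 45 (2013).
\bibitem{OT} T.~Oh and N.~Tzvetkov, On probabilistic ill-posedness,
arXiv:2607.07628.
\bibitem{Pal} S.~Palasek, Arbitrary norm growth in the 3D Navier--Stokes equations,
arXiv:2509.18595.
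\bibitem{WW} J.~Wang and K.~Wang, Almost sure existence of global weak solutions to
the 3D incompressible Navier--Stokes equation, arXiv:1610.09747.
\end{thebibliography}

\end{document}
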